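\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathsf E}
\newcommand{\A}{\mathsf A}
\newcommand{\df}{\mathfrak d}
\newcommand{\Err}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The average height of $p$--watermelons with a wall]{Asymptotics of the average height of $p$--watermelons with a wall, uniformly in $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the average height of $p$--watermelons with a wall of length $n$ up to an additive error $O(n^{-1/2}p^{-1/6})$, with an absolute constant and no restriction on $n$ and $p$. This extends the results of de~Bruijn, Knuth and Rice ($p=1$), Fulmek ($p=2$) and Feierl (fixed $p$). The formula for fixed $p$ remains valid up to $o(1)$ for all $p=o(n^2)$, once $p$ is replaced by $p+p^2/n$. When $p$ is of order $n^2$, a correction appears, which is expressed by largest eigenvalues of real Wishart matrices. We also obtain a complete asymptotic expansion in two small parameters.
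\end{abstract}

\maketitle

\section{Introduction}

Among the configurations of Fisher's vicious walkers \cite{Fi}, watermelons with a wall are the natural analogue of Dyck paths. A \emph{$p$--watermelon with a wall of length $n$} consists of $p$ lattice paths such that
\begin{itemize}
\item the $i$-th path leads from $(0,2i-2)$ to $(2n,2i-2)$ by steps $(1,\pm1)$,
\item the paths are pairwise disjoint,
\item no path visits a point with negative ordinate.
\end{itemize}
Its \emph{height} is the largest ordinate visited. We write $H(n,p)$ for the average height under the uniform distribution.

De~Bruijn, Knuth and Rice \cite{BKR} proved $H(n,1)=\sqrt{\pi n}-\frac32+o(1)$. Experiments led Bonichon and Mosbah \cite{BM} to suggest $H(n,p)\approx\sqrt{(1.67p-0.06)2n}$. Fulmek \cite{Fu} treated $p=2$, with error $O(n^{-1/2+\epsilon})$; see also \cite{KIK}. Feierl \cite{Fe} then showed for every \emph{fixed} $p$ that
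\begin{equation}\label{fixed}
H(n,p)=\kappa_p\sqrt n-\tfrac32+O_p(n^{-1/2}\log n),
\end{equation}
where the logarithm is absent for $p\ge2$. Here $\kappa_2=2.57758\ldots$ is Fulmek's constant. (The 2006 preprint of \cite{Fu} has the constant term $-2$; the correct value is $-\frac32$.)

Large $p$ has been studied in the Brownian model, which arises by letting $n\to\infty$ first. Its height distribution appears in \cite{Fe,SMCR}. The GOE Tracy--Widom limit of this distribution was derived heuristically in \cite{FMS} and proved by Liechty \cite{Li}; see also \cite{NR2}. Such a limit law describes the height only on the scale of its fluctuations, which is far coarser than the precision of \eqref{fixed}.

Our aim is to reach that precision for all $n$ and $p$ at once. We shall prove
\[
H(n,p)=\kappa\Bigl(p+\frac{p^2}{n}\Bigr)\sqrt n-\frac32
+\Delta\Bigl(\frac{n^2}{\sqrt{p(n+p)}}\Bigr)+O\bigl(n^{-1/2}p^{-1/6}\bigr),
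\]
where $\kappa$ interpolates the numbers $\kappa_p$, and $\Delta$ is an explicit function which vanishes at infinity (Theorem~\ref{main}). The error tends to zero whenever $n+p\to\infty$.

The formula is obtained by matching three regimes. For few paths we use a sum of positive terms, the lattice version of a formula in \cite{Fe,SMCR}. Otherwise we use a Fredholm determinant built from gamma functions. Fredholm determinants for related extremal problems were used by Baik and Liu \cite{BL} and by Nguyen and Remenik \cite{NR,NR2}. Expanding such a determinant about the Airy operator and then summing over a lattice follows the pattern of Bornemann's work \cite{Bo1,Bo2} on monotone subsequences and Wishart matrices.

\subsection{Notational conventions}
The letters $C,c$ denote positive constants which may change from line to line. They and the implied constants may depend on the order of an expansion or derivative and on a fixed exponent $\delta$, but never on $n$ or $p$. Throughout,
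\begin{gather*}
q=n+p,\qquad R=pq,\qquad P=p+\frac{p^2}{n},\qquad t=\frac{n^2}{\sqrt R},\\
\sigma=t^{1/3}=\sqrt n\,P^{-1/6},\qquad \alpha=t^{-1/3},\qquad \beta=P^{-1/3}.
\end{gather*}
On $L^2(0,\infty)$ we put $e_z(r)=e^{-zr}$, and $f\otimes g$ is the operator with kernel $f(r)g(r')$. The trace and Hilbert--Schmidt norms of operators are $\|\cdot\|_1$ and $\|\cdot\|_2$. Finally, $s_-=\max(-s,0)$.

\subsection{Organization of the material}
\begin{itemize}
\item Section~\ref{exact} derives two exact formulas for the distribution of the height.
\item Section~\ref{asym} states the results, treats the three regimes and matches them.
\item Appendix~\ref{app} collects the facts on Fredholm determinants which we need.
\end{itemize}

\section{Exact enumeration}\label{exact}

Let $F(N)$ be the probability that the height is at most $N-2$. Then
\begin{equation}\label{mean}
H(n,p)+2=\sum_{N\ge0}\bigl(1-F(N)\bigr).
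\end{equation}
The height lies between $2p-1$ and $n+2p-2$. We call $\df=n+2p-2-\text{height}$ the \emph{deficiency}, so that $\PP(\df\ge d)=F(n+2p-d)$.

\subsection{The number of watermelons and three simple bounds}
By \cite[Theorem 6]{KGV}, the number of $p$--watermelons with a wall of length $n$ is
\begin{equation}\label{count}
C(n,p)=\prod_{j=0}^{p-1}\binom{2n+2j}{n}\Big/\binom{n+2j+1}{n}.
\end{equation}

\begin{lem}\label{simple}
\textup{(a)} For $N\ge2p$ we have $1-F(N)\le(2n+1)^{2p^2}e^{-(N-2p)^2/n}$.

\textup{(b)} $\PP(\df\ge1)\le n^2/(2p)$.

\textup{(c)} For fixed $n$ and $d$, the probability $\PP(\df\ge d)$ is nonincreasing in $p$.
\end{lem}

\begin{proof}
(a) Formula \eqref{count} gives $C(n,p)\ge4^{np}(2n+1)^{-2p^2}$. By reflection, there are at most $\binom{2n}{n+N-2p+1}\le4^ne^{-(N-2p)^2/n}$ top paths reaching level $N-1$. Each other path has at most $4^n$ possibilities.

(b) Lowering the $i$-th path by $2i-2$ turns watermelons into weakly ordered $p$-tuples of Dyck paths. We have $\df=0$ exactly if the top path is the maximal one. So
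\[
\PP(\df=0)=\frac{C(n,p-1)}{C(n,p)}=\prod_{i=1}^n\frac{2p-1+i}{n+2p-2+i}\ge1-\frac{n^2}{2p}.
\]

(c) The weakly ordered $(p+1)$-tuples form a distributive lattice. The events ``$\df\ge d$'' and ``the bottom path is the minimal one'' are decreasing, hence positively correlated by the FKG inequality \cite{FKG}. Given the second event, the other paths form a uniform $p$-tuple.
\end{proof}

\subsection{The height distribution as a sum of positive terms}
For $u\in(0,\infty)^p$ and $\theta_i=u_i/\sqrt n$, put
\begin{align*}
w(u)&=\prod_{i<j}(u_i^2-u_j^2)^2\prod_iu_i^2e^{-u_i^2},\\
w_n(u)&=n^{p^2}\prod_{i<j}(\sin^2\theta_i-\sin^2\theta_j)^2\prod_i\sin^2\theta_i\cos^{2n}\theta_i,
\end{align*}
with $w_n(u)=0$ if some $\theta_i\ge\pi/2$. For a function $v$ on $(0,\infty)^p$ and $x>0$, let
\[
S_xv=(\pi/x)^p\sum_{k\in\{1,2,\dots\}^p}v(\pi k/x),\qquad S_\infty v=\int_{(0,\infty)^p}v(u)\,du .
\]

\begin{pro}\label{positive}
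For $N\ge1$ we have $F(N)=S_{N/\sqrt n}\,w_n\big/S_\infty w_n$.
\end{pro}

\begin{proof}
Both sides vanish for $N\le2p$. Otherwise, by the Lindstr\"om--Gessel--Viennot lemma, $C(n,p)F(N)=\det(m_{ij})_{0\le i,j<p}$, where $m_{ij}$ counts the paths with $2n$ steps from level $2i$ to level $2j$ within the levels $0,\dots,N-2$. Diagonalizing the transfer matrix gives
\[
m_{ij}=\frac4N\sum_{1\le k<N/2}\sin\frac{(2i+1)\pi k}{N}\,\sin\frac{(2j+1)\pi k}{N}\,\Bigl(2\cos\frac{\pi k}N\Bigr)^{2n}.
\]
Now $\sin((2i+1)\theta)/\sin\theta$ is a polynomial of degree $i$ in $\sin^2\theta$. The Cauchy--Binet formula gives the assertion up to a factor independent of $N$. Letting $N\to\infty$ identifies this factor.
\end{proof}

\subsection{The height distribution as a Fredholm determinant}
Let $X=\{\pm\frac12,\dots,\pm(p-\frac12)\}$, and let $X_+$ be its positive part. Consider the even entire functions
\[
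W(y)=\frac1{\Gamma(q+\frac12-y)\Gamma(q+\frac12+y)},\qquad
\Psi(y)=W(y)\prod_{x\in X}(y-x)=W(y)\frac{\Gamma(y+p+\frac12)}{\Gamma(y-p+\frac12)}.
\]
The zeros of $\Psi$ are the points of $X$ and the points $y\in\mathbb Z+\frac12$ with $|y|>q$.

\begin{pro}\label{fredholm}
Let $N\ge2p$ and $M=N/2$. Then $F(N)=\det(I-\K)$ on $L^2(0,\infty)$, where
\begin{equation}\label{K}
\K=\sum_{k\ge1}\sum_{x\in X}\frac{\Psi(kN-x)}{\Psi'(x)}\,(e_{M-x}+e_{M+x})\otimes e_{kN-M-x}.
\end{equation}
The terms with $kN\ge n+2p$ vanish.
\end{pro}

\begin{proof}
For $x\in X_+$ and $y\in\mathbb Z+\frac12$ put $\varphi_x(y)=\binom{2n}{n+y-x}-\binom{2n}{n+y+x}$. The reflection principle gives $m_{ij}=\sum_{k\in\mathbb Z}\varphi_{i+1/2}(j+\frac12+kN)$. Hence
\[
F(N)=\det\Bigl(\sum_k\varphi_x(y+kN)\Bigr)_{x,y\in X_+}\Big/\det\bigl(\varphi_x(y)\bigr)_{x,y\in X_+}.
\]
Each $\varphi_x$ belongs to the space $V$ of products of $W$ with an odd polynomial of degree less than $2p$. By partial fractions, every $\varphi\in V$ satisfies
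\begin{equation}\label{interp}
\frac{\varphi(z)}{\Psi(z)}=\sum_{x\in X_+}\frac{\varphi(x)}{\Psi'(x)}\Bigl(\frac1{z-x}+\frac1{z+x}\Bigr).
\end{equation}
So we may define $\mathsf T\colon V\to V$ by prescribing
\[
(\mathsf T\varphi)(x)=\sum_{k\ge1}\bigl(\varphi(kN-x)-\varphi(kN+x)\bigr)\qquad(x\in X_+),
\]
and then $F(N)=\det(I-\mathsf T)$.

Put $\tilde\varphi=\sum_{x\in X_+}\frac{\varphi(x)}{\Psi'(x)}(e_{M-x}+e_{M+x})$. By \eqref{interp}, $\varphi(z)=\Psi(z)\int_0^\infty e_{z-M}\,\tilde\varphi$ for $z>M$. Since $\Psi'$ is odd, it follows that $\widetilde{\mathsf T\varphi}=\K\tilde\varphi$. The map $\varphi\mapsto\tilde\varphi$ is injective, and its image contains the range of $\K$. Thus the two determinants agree. The last assertion follows from the location of the zeros of $\Psi$.
\end{proof}

\section{Asymptotic enumeration}\label{asym}

\subsection{The results}
Put
\[
F_p(x)=\frac{S_xw}{S_\infty w},\qquad \kappa_p=\int_0^\infty\bigl(1-F_p(x)\bigr)\,dx .
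\]
These are the constants in \eqref{fixed}: $\kappa_1=\sqrt\pi$, $\kappa_2=2.577\ldots$, $\kappa_3=3.207\ldots$ (see \cite{Fe}). For real $x\ge1$ we define $\kappa(x)>0$ by interpolating the squares $\kappa_p^2$ linearly between consecutive integers.

Let $\mu=-0.4788\ldots$ be $2^{-4/3}$ times the mean of the GOE Tracy--Widom distribution $F_{\rm GOE}$. Let $G_d(t)$ be the probability that all eigenvalues of $YY^{\sf T}$ are at most $t$, where $Y$ is a $d\times(d+1)$ matrix with independent standard normal entries. Put
\[
\Lambda(t)=\sum_{d\ge1}G_d(t),\qquad \Delta(t)=\frac t4-\mu t^{1/3}-\frac12-\Lambda(t).
\]
The diagonal entries of $YY^{\sf T}$ are independent $\chi^2_{d+1}$ variables. Hence
\begin{equation}\label{Gd}
G_d(t)\le\PP(\chi^2_{d+1}\le t)^d,\qquad \Lambda(t)\le e^{t/2}-1.
\end{equation}

\begin{thm}\label{main}
For all $n,p\ge1$ we have, with an absolute implied constant,
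\[
H(n,p)=\kappa(P)\sqrt n-\tfrac32+\Delta(t)+O\bigl(n^{-1/2}p^{-1/6}\bigr).
\]
Moreover, $\Delta(t)=O(t^{-1/3})$. The order of the error term is attained, for instance for $p=\lfloor n^{3/4}\rfloor$.
\end{thm}

\begin{thm}\label{complete}
There are absolute constants $g_{jk}$ $(j,k\ge0)$, with $g_{00}=\mu$, $g_{01}=\frac14$ and $g_{11}=-\mu/3$, such that for every $K\ge1$, uniformly for $t\ge1$,
\begin{equation}\label{expansion}
H(n,p)=2\sqrt{p(n+p)}-\frac32+\sigma\sum_{2j+k<K}g_{jk}\alpha^{2j}\beta^k+O\bigl(\sigma(\alpha+\beta)^K\bigr).
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $n\to\infty$, and let $p$ depend on $n$.
\begin{enumerate}
\item[(a)] $H(n,p)=\kappa_p\sqrt n-\frac32+o(1)$ holds if and only if $p=o(n^{1/3})$.
\item[(b)] If $p/n^{3/5}\to\infty$ and $p=o(n^2)$, then
\[
H(n,p)=2\sqrt{p(n+p)}+\frac{\mu\,n^{2/3}}{(p(n+p))^{1/6}}+\frac{n}{4\sqrt{p(n+p)}}-\frac32+o(1).
\]
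\item[(c)] If $p\ge cn^2$, then $H(n,p)=n+2p-2-\Lambda(t)+o(1)$.
\end{enumerate}
\end{cor}

The proofs occupy the rest of this section.

\subsection{Asymptotics for few paths}

\begin{pro}\label{few}
There are an absolute constant $C$ and numbers $\kappa_p'=O(p^C)$ such that, for $p\le n^{1/5}$,
\[
H(n,p)=\kappa_p\sqrt n-\tfrac32+\kappa'_pn^{-1/2}+O(p^C/n).
\]
\end{pro}

\begin{proof}
We may assume that $n$ is large. Write $Z=S_\infty w$. The identity $\sin^2a-\sin^2b=\sin(a-b)\sin(a+b)$ and the bound $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$ give $0\le w_n\le w$. By dominated convergence, $F_p(x)=\lim_nF(\lfloor x\sqrt n\rfloor)\le1$.

By homogeneity, for $0<\vartheta<1$ and $0<x\le\infty$,
\[
S_x\bigl(we^{\vartheta|u|^2}\bigr)=(1-\vartheta)^{-p^2-p/2}S_{x/\sqrt{1-\vartheta}}\,w\le(1-\vartheta)^{-p^2-p/2}Z.
\]
The choice $\vartheta=1/(4p^2)$ yields, for each fixed $m$,
\begin{equation}\label{moments}
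S_x\bigl(|u|^{2m}w\bigr)=O(p^{2m}Z).
\end{equation}

Let $Q(u)=\frac{2p-1}3|u|^2+\frac16\sum_iu_i^4$ and $U=p|u|^2+|u|^4$. Then
\[
w_n=w\bigl(1-Q/n+O(U^2/n^2)\bigr)\qquad\text{for all }u.
\]
For $U\le cn$ this is Taylor's formula, and for $U>cn$ it follows from $0\le w_n\le w$. Proposition~\ref{positive} and \eqref{moments} now give, uniformly in $x=N/\sqrt n$,
\begin{equation}\label{twoterm}
F(N)=F_p(x)+\frac{J_p(x)}n+O\Bigl(\frac{p^8}{n^2}\Bigr),\qquad
J_p(x)=\frac{F_p(x)S_\infty(Qw)-S_x(Qw)}Z.
\end{equation}

Next we bound derivatives. We have $x\partial_xS_xv=-S_x(pv+u\cdot\nabla v)$ and $u\cdot\nabla w=(2p^2-2|u|^2)w$. Also $1/x\le|u|$ at every point used by $S_x$. So by \eqref{moments}, the functions $F_p$, $J_p$ and their first three derivatives are $O(p^C)$ on $(0,\infty)$ and tend to $0$ as $x\to0$.

Each function $v$ occurring here is $e^{-|u|^2}$ times a polynomial which is even in each variable and vanishes on the coordinate hyperplanes. This polynomial has degree at most $2p^2+C$, and its coefficients have absolute sum at most $e^{Cp^2}$. Shifting the contour by $-i\xi/2$ bounds the Fourier transform over $\mathbb R^p$ by $|\hat v(\xi)|\le e^{Cp^3-|\xi|^2/8}$. Integration over the box $2i\le u_i\le2i+1$ gives $Z\ge e^{-Cp^3}$. Poisson summation, $2^pS_xv=\sum_{m\in\mathbb Z^p}\hat v(2xm)$, therefore shows that
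\[
|S_xv-S_\infty v|\le e^{-x^2/4}Z\qquad(x\ge Cp^2).
\]
Since $S_\infty(pv+u\cdot\nabla v)=0$, the functions $1-F_p$, $J_p$ and their first three derivatives are $O(p^Ce^{-x^2/4})$ in this range. In particular, their $L^1$ norms are $O(p^C)$.

Insert \eqref{twoterm} in \eqref{mean} for $N\le Cp^2\sqrt n\log n$. By Lemma~\ref{simple}(a) and the bounds just proved, larger $N$ contribute $O(p^C/n)$ to all sums involved. The Euler--Maclaurin formula gives
\[
H(n,p)+2=\kappa_p\sqrt n+\frac12-\frac1{\sqrt n}\int_0^\infty J_p(x)\,dx+O(p^C/n).\qedhere
\]
\end{proof}

\subsection{Asymptotics in the intermediate range}

\begin{pro}\label{middle}
There are absolute constants $g_{jk}$, with the three values given in Theorem~\ref{complete}, such that for all fixed $0<\delta<1$ and $K\ge1$ the expansion \eqref{expansion} holds uniformly for $n^\delta\le p\le n^{2-\delta}$. In this range, $F(N)=O(n^{-K})$ for $N\le2\sqrt R-\sigma\log n$.
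\end{pro}

We prove this in four steps, assuming that $n$ is large. Put
\[
M_0=\sqrt R,\qquad\lambda=(nM_0)^{1/3},\qquad\varepsilon=\alpha+\beta,\qquad T=n^{\delta/20}.
\]
Then $\alpha=\lambda/n$, $\beta=\lambda/M_0$, $\alpha\beta=1/\lambda$ and $\lambda\ge\sqrt n$. Also $n^{-1/2}\le\varepsilon=O(n^{-\delta/3})$, so $\varepsilon T^4\to0$. Write
\[
N=2M_0+s\sigma,\qquad\text{so that}\qquad M=M_0(1+\beta^2s/2).
\]
In the first three steps we assume
\begin{equation}\label{window}
-(\log n)^{3/4}\le s\le(\log n)^2.
\end{equation}
Thus $M-M_0=o(\lambda)$ and $M^2-R=O(\lambda^2\log^2n)$. From $(M_0-p)(M_0+q)=nM_0$ and $p\le M_0\le(p+q)/2$ we get
\begin{equation}\label{gap}
q-M_0\ge M_0-p\ge\lambda/(2\varepsilon).
\end{equation}
We shall often use the quotient
\begin{equation}\label{rho}
\rho(y)=\frac{\Psi(y+\frac12)}{\Psi(y-\frac12)}=\frac{(y+p)(q-y)}{(y-p)(q+y)}=\frac{1+h}{1-h},\qquad h=\frac{R-y^2}{ny}.
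\end{equation}

\subsubsection{The asymptotics of $\Psi$ near $M$}
Let
\[
\Phi(\xi)=\frac{\Psi(M+\lambda\xi)}{\Psi(M-\lambda\xi)},\qquad\Phi_0(\xi)=\exp\bigl(\tfrac43\xi^3-4s\xi\bigr),
\]
where $1\le\Re\xi\le2$ and $|\Im\xi|\le T$. Let $y=M+\lambda v$ with $|v|\le2T$. By \eqref{gap}, all four numbers $y\pm p$, $q\pm y$ have real part at least $\sqrt n$. Stirling's series, written with Bernoulli polynomials, gives for every fixed $J$
\[
\frac{\Psi'}{\Psi}(y)=\sum_{m<J}\frac{B_{2m}(\frac12)}{(2m)!}\,\frac{d^{2m}}{dy^{2m}}\log\rho(y)+O(n^{-J}).
\]
Here $\log\rho(y)=2\artanh(\alpha\eta)$, where $\eta=(z^{-1}-z)/\beta$ and $z=1+\beta v+\beta^2s/2$. Integration yields
\begin{equation}\label{logPhi}
\log\Phi(\xi)=\sum_{m<J}\frac{B_{2m}(\frac12)}{(2m)!}(\alpha\beta)^{2m}\partial_\xi^{2m}\Theta+O(\lambda Tn^{-J}),\quad
\Theta=\frac2{\alpha\beta}\int_{-\xi}^{\xi}\artanh(\alpha\eta)\,dv.
\end{equation}

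Regard $\alpha,\beta$ for the moment as independent complex variables. The substitution $(\beta,v)\to(-\beta,-v)$ changes the sign of $\eta$. So $\Theta$ is even in both $\alpha$ and $\beta$, and has no pole at $\alpha\beta=0$. With $\Xi=1+|s|+|\xi|$, it is holomorphic and $O(\Xi^3)$ for $|\alpha|,|\beta|\le c/\Xi$. Its Taylor coefficients are polynomials in $s$ and $\xi$. Since $\eta=-2v+\beta(v^2-s)+O(\beta^2)$, we have
\begin{equation}\label{Theta}
\Theta\equiv4\int_0^\xi\frac{v^2-s}{1-4\alpha^2v^2}\,dv\pmod{\beta^2}.
\end{equation}
In particular $\Theta=\log\Phi_0$ for $\alpha=\beta=0$, and the sum in \eqref{logPhi} equals $\log\Phi_0+O(1)$ for $|\alpha|,|\beta|\le c\,\Xi^{-4}$. Take $J$ large and apply Cauchy's estimates on this polydisc. For the actual values of $\alpha,\beta$ we obtain
\begin{equation}\label{Phi}
\frac{\Phi(\xi)}{\Phi_0(\xi)}=\sum_{2j+k<K}\alpha^{2j}\beta^k\pi_{jk}(s,\xi)+O(\varepsilon^K\Xi^{4K}),
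\end{equation}
with fixed polynomials $\pi_{jk}$ and $\pi_{00}=1$. In particular,
\begin{equation}\label{Phibound}
|\Phi(\xi)|\le C\exp\bigl(8s_--4(\Im\xi)^2\bigr).
\end{equation}

\subsubsection{Reduction to a short contour}
Let $\ell=\lceil\lambda\rceil$. Consider the rectangle with sides on the lines $\Re x=\pm(M-\ell)$ and $\Im x=\pm2M$. By \eqref{gap}, the zeros of $\Psi$ inside it are the points of $X$. So \eqref{K} becomes
\begin{equation}\label{Kcontour}
\K=\sum_{1\le k\le n+2p}\frac1{2\pi i}\oint\frac{\Psi(kN-x)}{\Psi(x)}\,(e_{M-x}+e_{M+x})\otimes e_{kN-M-x}\,dx.
\end{equation}
The operators of rank one in the integrand have trace norm at most $1/\lambda$. We claim that
\begin{equation}\label{claim}
\Psi(kN-x)/\Psi(x)=O\bigl(\exp(-n^c)\bigr)
\end{equation}
on the rectangle, except when $k=1$, $\Re x=M-\ell$ and $|\Im x|\le\lambda T$. This rests on three estimates.

(i) \emph{If $\Re y>0$ and $|y|\ge M_0$, then $|\rho(y)|\le1$.} Indeed,
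\begin{equation}\label{modrho}
|\rho|^2=1+\frac{4\Re h}{|1-h|^2},\qquad\Re h=\frac{\Re y}n\Bigl(\frac R{|y|^2}-1\Bigr).
\end{equation}

(ii) \emph{If $\lambda T\le|\omega|\le2M$, then $|\Psi(M+\ell+i\omega)|\le e^{-cT^2}|\Psi(M-\ell+i\omega)|$.} The quotient of the two moduli is the product of $|\rho(M+\zeta)\rho(M-\zeta)|$ over $\zeta=v+i\omega$ with $v=\frac12,\frac32,\dots,\ell-\frac12$. Put $a=M-p$ and $b=M+q$. By \eqref{rho},
\[
\rho(M+\zeta)\rho(M-\zeta)=1-\frac{4nM(M^2-R-\zeta^2)}{(a^2-\zeta^2)(b^2-\zeta^2)}=1-(1+o(1))\,\Omega,
\]
where $\Omega=4nM\omega^2/\bigl((a^2+\omega^2)(b^2+\omega^2)\bigr)$. We have $\Omega\le4nM/(a+b)^2\le\frac12$. On the other hand, $a\ge\lambda T$, $|\omega|\le2b$ and $ab=nM+M^2-R\sim\lambda^3$, which gives $\Omega\ge cT^2/\lambda$. The product of the $\ell$ factors is therefore at most $e^{-cT^2}$.

(iii) \emph{If $|\omega|\le\lambda T$, then $|\Psi(M+2\ell+i\omega)|\le e^{-c/\beta}|\Psi(M+\ell+i\omega)|$.} On the segment between these two points we have $h=O(\alpha T)=o(1)$ and $\Re h\le-c\alpha$. Now use \eqref{modrho} and $\alpha\lambda=1/\beta$.

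On the vertical sides, with $\omega=\Im x$, we have $|\Psi(x)|=|\Psi(M-\ell+i\omega)|$. Moreover, $\Re(kN-x)-(M+\ell)$ is a nonnegative integer, which is at least $\ell$ unless $k=1$ and $\Re x>0$. So \eqref{claim} follows from (i) and (ii) if $|\omega|\ge\lambda T$, and from (i), (iii) and \eqref{Phibound} otherwise.

On the lines $\Im y=\pm2M$ we have $\Psi'/\Psi=O(\log n)$ for $|\Re y|\le n^5$. A horizontal shift of length at most one thus changes $|\Psi|$ by a factor at most $n^C$. By (i), the quotient in \eqref{claim} on the horizontal sides is at most $n^C$ times the quotient in (ii) with $\omega=2M$. This proves the claim.

In the remaining part of \eqref{Kcontour} put $x=M-\lambda\xi$. By \eqref{Phibound} and Cauchy's theorem, we may move the segment to $\xi=1+i\omega$, $|\omega|\le T$, at negligible cost. Hence $\|\K-\K_0\|_1=O(\exp(-n^c))$, where
\[
\K_0=\frac\lambda{2\pi}\int_{-T}^T\Phi(\xi)\,(e_{\lambda\xi}+e_{N-\lambda\xi})\otimes e_{\lambda\xi}\,d\omega,\qquad\|\K_0\|_1\le Ce^{8s_-}=n^{o(1)}.
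\]
By \eqref{lipschitz}, $F(N)=\det(I-\K_0)+O(\exp(-n^c))$.

\subsubsection{The expansion of the determinant}
Use $\det(I-\mathsf{UV})=\det(I-\mathsf{VU})$ and conjugate by $\sqrt{\Phi_0}$. This replaces $\K_0$ by the operator $\K_1$ on $L^2((-T,T),d\omega)$ with kernel
\begin{equation}\label{K1}
\frac{\sqrt{\Phi_0(\xi)}\sqrt{\Phi_0(\xi')}}{2\pi}\cdot\frac{\Phi(\xi)}{\Phi_0(\xi)}\Bigl(\frac1{\xi+\xi'}+\frac\beta{2+\beta^2s+\beta(\xi'-\xi)}\Bigr).
\end{equation}
We extend it by zero to $L^2(\mathbb R)$.

A kernel $f(\xi)g(\xi')/(\xi+\xi')$ has trace norm at most $\|f\|_{L^2}\|g\|_{L^2}$, because $1/(\xi+\xi')=\int_0^\infty e^{-\xi r}e^{-\xi'r}dr$. The last fraction in \eqref{K1} expands into a geometric series whose monomials have rank one. Together with \eqref{Phi} and $|\Phi_0(1+i\omega)|=e^{4/3-4s-4\omega^2}$, this gives, in trace norm,
\[
\K_1=\sum_{2j+k<K}\alpha^{2j}\beta^k\K_{jk}(s)+O\bigl(\varepsilon^K(1+|s|)^Ce^{-4s}\bigr).
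\]
Here $\K_{00}(s)$ is the operator of Lemma~\ref{airy}, and the kernel of $\K_{jk}(s)$ is that of $\K_{00}(s)$ times a fixed polynomial in $s,\xi,\xi'$. Each $\K_{jk}(s)$, and each of its derivatives in $s$, has trace norm $O((1+|s|)^Ce^{-4s})$ for all real $s$.

By Lemma~\ref{airy} and Cauchy's estimates, the $m$-th Fr\'echet derivative of the map $\E\mapsto\det(I-\K_{00}(s)-\E)$ has norm $O(\exp(4ms_--cs_-^{3/2}))$ on a ball of radius $ce^{-4s_-}$. By \eqref{window}, $\K_1-\K_{00}(s)$ lies in this ball. Taylor's formula yields
\begin{equation}\label{Fexp}
F(N)=\sum_{2j+k<K}\alpha^{2j}\beta^kf_{jk}(s)+O(\varepsilon^K),\qquad f_{00}(s)=F_{\rm GOE}(2^{4/3}s).
\end{equation}
The other $f_{jk}$ are finite sums of Fr\'echet derivatives at $\E=0$, applied to operators $\K_{j'k'}(s)$. So they do not depend on $n$ or $p$. Their derivatives in $s$ have the same form. Hence all $f_{jk}$ and all their derivatives are $O(e^{-c|s|^{3/2}})$ as $s\to-\infty$. As $s\to+\infty$ they are $O(e^{-s})$, apart from $f_{00}$ itself, which is $1+O(e^{-s})$.

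\subsubsection{Summation}
Since $K$ is arbitrary, \eqref{Fexp} shows that $F(N)$ at the left end of \eqref{window}, and $1-F(N)$ at the right end, are smaller than every power of $n$. By monotonicity of $F$, this proves the tail estimate of Proposition~\ref{middle}. It also extends \eqref{Fexp} to all $N\ge0$.

The sum \eqref{mean} has only $O(n^2)$ nonzero terms. So we may insert \eqref{Fexp} with $K$ enlarged, and discard the surplus terms afterwards. Both $\sigma$ and $2M_0/\sigma=2\beta^{-2}$ exceed a positive power of $n$. Hence the Euler--Maclaurin formula gives, up to errors smaller than every power of $n$,
\[
\sum_{N\ge0}\bigl(1-f_{00}(s)\bigr)=2M_0+\frac12+\mu\sigma,\qquad\sum_{N\ge0}f_{jk}(s)=\sigma\int_{\mathbb R}f_{jk}\quad\text{for }(j,k)\ne(0,0).
\]
This is \eqref{expansion}, with $g_{00}=\mu$ and $g_{jk}=-\int f_{jk}$ otherwise.

It remains to find $g_{01}$ and $g_{11}$. We compute with the formal series $f(s;\alpha,\beta)=\sum\alpha^{2j}\beta^kf_{jk}(s)$ modulo $\beta^2$. The last factor in \eqref{K1} is then $e^{\beta(\xi+\xi')/2}/(\xi+\xi')$. So $f$ is the Fredholm series of the kernel $e^{\Theta(\xi)+\beta\xi}/(2\pi(\xi+\xi'))$. With $\gamma=(1-\alpha^2\beta)^{1/3}$, \eqref{Theta} gives
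\[
\Theta+\beta\xi\equiv4\int_0^{\gamma\xi}\frac{v^2-(s-\beta/4)/\gamma}{1-4(\alpha/\gamma)^2v^2}\,dv.
\]
The form $d\xi/(\xi+\xi')$ is invariant under dilations. In each term of the Fredholm series, each coefficient is the integral of an analytic function with Gaussian decay, so a dilated contour may be moved back to $\Re\xi=1$. Therefore
\[
f(s;\alpha,\beta)\equiv f\bigl((s-\beta/4)/\gamma;\,\alpha/\gamma,\,0\bigr)\pmod{\beta^2}.
\]
This gives $f_{01}=-f_{00}'/4$ and $f_{11}=sf_{00}'/3-f_{10}'/4$. So $g_{01}=\frac14$ and $g_{11}=-\mu/3$, and Proposition~\ref{middle} is proved.\qed

\subsection{Asymptotics for many paths}
We note the elementary estimate
\begin{equation}\label{root}
n+2p=\sqrt{4R+n^2}=2\sqrt R+t/4+O(n^4/p^3).
\end{equation}

\begin{pro}\label{many}
There is an absolute constant $0<\delta_0\le\frac15$ such that, for $p\ge n^{2-\delta_0}$,
\[
H(n,p)=n+2p-2-\Lambda(t)+O(n^{-1/2}p^{-1/6}).
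\]
\end{pro}

\begin{proof}
We have to compare $\sum_{d=1}^n\PP(\df\ge d)$ with $\Lambda(t)$. For $p\ge n^5$, both are $O(n^3/p)$ by Lemma~\ref{simple}(b) and \eqref{Gd}, which suffices. So let $p<n^5$, and let $n$ be large. Put $D=\lceil2n^{\delta_0}\rceil$, so that $t\le n^2/p\le D/2$. The exponents in the powers $D^C$ below are absolute.

By \eqref{Gd}, $\sum_{d>D}G_d(t)=O(e^{-cD})$. For $p=\lceil n^{2-\delta_0}\rceil$, \eqref{root} gives $n+2p-D\le2\sqrt R-\sigma\log n$. So $\PP(\df\ge D)=O(n^{-3})$ by Proposition~\ref{middle}. By Lemma~\ref{simple}(c), the same bound holds for all larger $p$. It therefore suffices to prove
\begin{equation}\label{LOE}
\PP(\df\ge d)=G_d(t)+O\bigl(D^C(n^{-2}+n/p)\bigr)\qquad(1\le d\le D),
\end{equation}
because for small $\delta_0$ the sum of these errors is $O(n^{-1/2}p^{-1/6})$.

Let $N=n+2p-d$ and $b_j=(n-d+1)/2+j$. Only the terms with $k=1$ and $x=M-b_j$, $0\le j<d$, survive in \eqref{K}. Moreover,
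\[
\frac{\Psi(M+\xi)}{\Psi(M-\xi)}=\prod_{j=0}^{d-1}\frac{b_j+\xi}{b_j-\xi}\ \prod_{j=0}^{n-1}\frac{2p+b_j-\xi}{2p+b_j+\xi}.
\]
Call this function $\Phi_*(\zeta)$, where $\xi=n\zeta/2$. After a dilation of $L^2(0,\infty)$, we have $\K=\A+\E$ with
\[
\A=\frac1{2\pi i}\oint\Phi_*(\zeta)\,e_\zeta\otimes e_\zeta\,d\zeta,\qquad
\E=\frac1{2\pi i}\oint\Phi_*(\zeta)\,e_{2N/n-\zeta}\otimes e_\zeta\,d\zeta.
\]
The contour is the clockwise boundary of $\{|\zeta|\le D,\ \Re\zeta\ge1/D\}$. It encloses the poles $\zeta_j=2b_j/n$, $0\le j<d$.

On this contour, the function $\Phi_\infty(\zeta)=e^{-t\zeta/2}\bigl(\frac{1+\zeta}{1-\zeta}\bigr)^d$ is bounded by an absolute constant. The points $\zeta_j=1+O(D/n)$ lie symmetrically about $1$. So the first product in $\Phi_*$ equals $\bigl(\frac{1+\zeta}{1-\zeta}\bigr)^d(1+O(D^3/n^2))$. The logarithm of the second product is $-t\zeta/2+O(D^Cn/p)$. With $\A_\infty$ as in Lemma~\ref{laguerre}, we get
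\[
\|\A-\A_\infty\|_1=O\bigl(D^C(n^{-2}+n/p)\bigr).
\]

Let $\mathsf P$ be the orthogonal projection onto the span of the $e_{\zeta_j}$. Since $\K=\K\mathsf P$ and $\mathsf P\A=\A$, we have $\det(I-\K)=\det(I-\A-\mathsf P\E)$. Cauchy's determinant gives the classical formula
\[
\|\mathsf Pe_z\|^2=\frac1{2\Re z}\Bigl(1-\prod_j\Bigl|\frac{z-\zeta_j}{z+\zeta_j}\Bigr|^2\Bigr)\le\sum_j\frac{2\zeta_j}{|z+\zeta_j|^2}\qquad(\Re z>0).
\]
For $z=2N/n-\zeta$ we have $\Re z\ge p/n$. Hence $\|\mathsf P\E\|_1=O(D^Cn/p)$.

By Lemma~\ref{laguerre}, $\A_\infty$ is a self-adjoint contraction. Its trace is $\frac1{2\pi i}\oint\Phi_\infty(\zeta)\frac{d\zeta}{2\zeta}=O(\log D)$. So Lemma~\ref{contraction} bounds $\det(I-\A_\infty-\E')$ by $D^C$ for $\|\E'\|_1\le1$. By Schwarz's lemma, this determinant differs from $\det(I-\A_\infty)=G_d(t)$ by at most $2D^C\|\E'\|_1$. This proves \eqref{LOE}.
\end{proof}

By \eqref{root} and the definition of $\Delta$, Proposition~\ref{many} can be written as
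\begin{equation}\label{many2}
H(n,p)=2\sqrt R+\mu\sigma-\tfrac32+\Delta(t)+O(n^{-1/2}p^{-1/6})\qquad(p\ge n^{2-\delta_0}).
\end{equation}

\subsection{Matching the three ranges}
The ranges overlap. This lets us read off expansions of $\kappa$ and $\Delta$.

\begin{lem}\label{match}
For every fixed $K\ge1$ we have
\begin{align}
\kappa(P)\sqrt n&=2\sqrt R+\sigma\sum_{k<K}g_{0k}\beta^k+O\bigl(\sigma\beta^K+\min(1,p^2/n)\sqrt n\,p^{-13/6}\bigr),\label{kappa}\\
\Delta(t)&=\sigma\sum_{1\le j<K}g_{j0}\alpha^{2j}+O(\sigma\alpha^{2K})\qquad(t\ge1).\label{Delta}
\end{align}
The last error term in \eqref{kappa} is $O(n^{-1/2}p^{-1/6})$.
\end{lem}

\begin{proof}
Put $\tilde\kappa(x)=2\sqrt x+\sum_{k<K}g_{0k}x^{-1/6-k/3}$. The main term in \eqref{kappa} is $\tilde\kappa(P)\sqrt n$. For $p\ge2$, take $n=p^m$ with a large fixed integer $m$, and compare Propositions~\ref{few} and~\ref{middle}. The terms with $j\ge1$ are $O(\alpha)$, and $P=p+p^2/n$. After division by $\sqrt n$ we find
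\begin{equation}\label{kappap}
\kappa_p=\tilde\kappa(p)+O(p^{-1/6-K/3}).
\end{equation}
Since $(\tilde\kappa^2)''=O(x^{-5/3})$, linear interpolation of the squares gives
\[
\kappa(x)=\tilde\kappa(x)+O\bigl(x^{-1/6-K/3}+\{x\}\,x^{-13/6}\bigr).
\]
The fractional part $\{P\}$ is at most $\min(1,p^2/n)$. This proves \eqref{kappa}.

For large $\tau$, take $n=\lceil\tau^m\rceil$ with a large fixed $m$. Choose two consecutive values of $p$ whose values of $t$ enclose $\tau$. These values of $t$ differ by $O(\tau^2/n^2)$. Both \eqref{many2} and Proposition~\ref{middle}, with $\delta=1/(2m)$, apply. The terms with $k\ge1$ are $O(\sigma\beta)=O(t/n)$. So \eqref{Delta} holds at these two values of $t$. It then holds at $\tau$, because $\Lambda$ is monotone. For bounded $t$ it is trivial by \eqref{Gd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound $\Delta(t)=O(t^{-1/3})$ follows from \eqref{Delta} for $t\ge1$, and from \eqref{Gd} for $t\le1$. Put
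\[
\Err(n,p)=H(n,p)-\kappa(P)\sqrt n+\tfrac32-\Delta(t).
\]
Fix a large integer $m$, and let $\delta=1/m\le\delta_0$.

\emph{Case 1: $n^\delta\le p\le n^{2-\delta}$.} Subtract \eqref{kappa} and \eqref{Delta} from \eqref{expansion}, with $K$ large. All terms with $j=0$ or $k=0$ cancel. We are left with
\[
\Err(n,p)=g_{11}\alpha\beta\,(1+O(\alpha+\beta))+O\bigl(\min(1,p^2/n)\sqrt n\,p^{-13/6}\bigr).
\]
Since $\alpha\beta=(n\sqrt R)^{-1/3}\le n^{-1/2}p^{-1/6}$, the required bound follows. For $p=\lfloor n^{3/4}\rfloor$ we obtain $\Err(n,p)\sim-\frac\mu3n^{-1/2}p^{-1/6}$, so the order of the error is attained.

\emph{Case 2: $p\ge n^{2-\delta}$.} Here $p\ge n^{9/5}$, so $\sigma\beta\le n/p\le n^{-1/2}p^{-1/6}$. The bound follows from \eqref{many2} and \eqref{kappa} with $K=1$.

\emph{Case 3: $p\le n^\delta$.} Here $P\le p+1$. The definition of $\kappa$, together with \eqref{kappap}, gives $\kappa(P)=\kappa_p+a_p/n+O(p^C/n^2)$ for a number $a_p$ depending only on $p$. By \eqref{Delta}, $\Delta(t)=g_{10}p^{1/6}n^{-1/2}+O(p^Cn^{-3/2})$. With Proposition~\ref{few} we get
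\[
\sqrt n\,\Err(n,p)=c_p+O(p^Cn^{-1/2}),
\]
where $c_p$ does not depend on $n$, and $C$ is absolute. If $m$ is large enough, the error here is $O(p^{-1/6})$. The pair $(n,p)=(p^m,p)$ also belongs to Case~1, which shows that $c_p=O(p^{-1/6})$. Hence $\Err(n,p)=O(n^{-1/2}p^{-1/6})$ throughout Case~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
Given $K$, choose $\delta\le\min(\delta_0,1/(K+1))$. Proposition~\ref{middle} covers $n^\delta\le p\le n^{2-\delta}$.

For $p\le n^\delta$, Theorem~\ref{main} and \eqref{kappa} give the terms of \eqref{expansion} with $j=0$, up to $O(\alpha+\sigma\beta^K)$. The other terms are $O(\alpha)$, and $\alpha=O(\sigma\beta^K)$ in this range.

For $p\ge n^{2-\delta}$ and $t\ge1$, \eqref{many2} and \eqref{Delta} give the terms with $k=0$, up to $O(n^{-1/2}+\sigma\alpha^K)$. The other terms are $O(t/n)=O(n^{-1/2})$, and $n^{-1/2}\le\sigma\alpha^K$ in this range.
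\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{kappap}, $\kappa_{p+1}^2-\kappa_p^2\to4$. So $(\kappa(P)-\kappa_p)\sqrt n$ is $O(p^{3/2}/\sqrt{n+p})$, and has exactly this order for large $p$. The function $\Delta$ is bounded, and $\Delta(t)=o(1)$ for $p=o(n^2)$. Thus (a) follows from Theorem~\ref{main}. Part (b) is Theorem~\ref{complete} with $K=2$, whose error is $O(\alpha+\sqrt n\,P^{-5/6})$. Part (c) follows from Proposition~\ref{many}.
\end{proof}

\appendix
\section{Background on Fredholm determinants}\label{app}

\subsection{Two inequalities}
For trace class operators we have (see \cite[Chapter 3]{Si})
\begin{equation}\label{lipschitz}
|\det(I-\A)-\det(I-\mathsf B)|\le\|\A-\mathsf B\|_1\exp(1+\|\A\|_1+\|\mathsf B\|_1).
\end{equation}
Near a self-adjoint contraction, a much better bound is available.

\begin{lem}\label{contraction}
Let $\A$ be self-adjoint and of trace class, with $\|\A\|\le1$. For $\|\E\|_1\le1$ we have
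\[
|\det(I-\A-\E)|\le e^{12}\exp\bigl(-\tr\A-\tfrac14\|\A\|_2^2\bigr).
\]
\end{lem}

\begin{proof}
Let $\mathsf B=\max(I-\A,\frac14)$ in the sense of functional calculus. On $[-1,1]$ we have $\log\max(1-x,\frac14)\le-x-x^2/4$. So $\det\mathsf B\le\exp(-\tr\A-\frac14\|\A\|_2^2)$. The operator $\mathsf Y=\mathsf B^{-1}(I-\A-\E)$ differs from the contraction $\mathsf B^{-1}(I-\A)$ by at most $4$ in trace norm. Hence $|\det\mathsf Y|^2\le\exp\tr(\mathsf Y^*\mathsf Y-I)\le e^{8+16}$.
\end{proof}

\subsection{The Airy operator}
Let $\mathsf B(s)$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(r+r'+s)$. It is self-adjoint, of trace class and of norm at most $1$. Ferrari and Spohn \cite{FS} proved Sasamoto's formula $\det(I-\mathsf B(s))=F_{\rm GOE}(s)$.

\begin{lem}\label{airy}
Let $\Phi_0(\xi)=\exp(\frac43\xi^3-4s\xi)$ and $\xi=1+i\omega$. Let $\K_{00}(s)$ be the operator on $L^2(\mathbb R,d\omega)$ with kernel $\sqrt{\Phi_0(\xi)}\sqrt{\Phi_0(\xi')}/(2\pi(\xi+\xi'))$. Then $\det(I-\K_{00}(s))=F_{\rm GOE}(2^{4/3}s)$, and
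\[
|\det(I-\K_{00}(s)-\E)|\le C\exp(-cs_-^{3/2})\qquad\text{whenever }\|\E\|_1\le ce^{-4s_-}.
\]
\end{lem}

\begin{proof}
We have $\K_{00}=\mathsf{VU}$, where $\mathsf U\colon L^2(\mathbb R)\to L^2(0,\infty)$ has kernel $\sqrt{\Phi_0(\xi)/2\pi}\,e^{-\xi r}$ and $\mathsf V$ is its transpose. Both have Hilbert--Schmidt norm $O(e^{-2s})$. The kernel of $\mathsf{UV}$ is $4^{-1/3}\Ai(4^{-1/3}(r+r'+4s))$. So $\mathsf{UV}$ is unitarily equivalent to $\mathsf B(2^{4/3}s)$, which gives the first assertion. Next,
\[
\det(I-\K_{00}-\E)=\det(I-\E)\det\bigl(I-\mathsf U(I-\E)^{-1}\mathsf V\bigr),
\]
and $\|\mathsf U(I-\E)^{-1}\mathsf V-\mathsf{UV}\|_1\le1$ if $c$ is small. Now apply Lemma~\ref{contraction}. The standard asymptotics of $\Ai$ show that $\tr\mathsf B(s)=\frac12\int_s^\infty\Ai$ is bounded, and that $\|\mathsf B(s)\|_2^2=\int_0^\infty r\Ai(s+r)^2dr\ge cs_-^{3/2}$.
\end{proof}

\subsection{The Laguerre orthogonal ensemble}
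Consider $d$ nonintersecting Brownian bridges of duration $1$ from $0$ to $0$. Nguyen and Remenik \cite[Theorem 1.2]{NR} proved that they all stay below the level $m>0$ with probability $G_d(4m^2)$. We need this result in the following form.

\begin{lem}\label{laguerre}
Let $t>0$, let $\Phi_\infty(\zeta)=e^{-t\zeta/2}\bigl(\frac{1+\zeta}{1-\zeta}\bigr)^d$, and let
\[
\A_\infty=\frac1{2\pi i}\oint\Phi_\infty(\zeta)\,e_\zeta\otimes e_\zeta\,d\zeta,
\]
where the contour runs clockwise around $1$ in the right half--plane. Then $\A_\infty$ is a self-adjoint contraction, and $\det(I-\A_\infty)=G_d(t)$.
\end{lem}

\begin{proof}
The kernel is real and symmetric. For $f,g\in C_c^\infty(0,\infty)$ with Laplace transforms $\hat f,\hat g$, we have $\int g\,\A_\infty f=\frac1{2\pi i}\oint\Phi_\infty\hat f\hat g\,d\zeta$. Move the contour to the imaginary axis, where $|\Phi_\infty|=1$. Plancherel's theorem then gives $\|\A_\infty\|\le1$.

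Let $t=4m^2$ and $\phi(y)=e^{-y^2/2}$. By the Karlin--McGregor formula and reflection, nonintersecting bridges from $x_1<\dots<x_d<m$ to $y_1<\dots<y_d<m$ stay below $m$ with probability
\[
\det\bigl(\phi(y_j-x_i)-\phi(2m-y_j-x_i)\bigr)\big/\det\bigl(\phi(y_j-x_i)\bigr).
\]
As all $x_i\to0$, row operations replace the functions $\phi(y-x_i)$ by $y^{i-1}\phi(y)$. Put $\psi(y)=\phi(y)\prod_j(y-y_j)$. Partial fractions, exactly as in the proof of Proposition~\ref{fredholm}, turn the quotient into
\[
\det\Bigl(I-\sum_j\frac{\psi(2m-y_j)}{\psi'(y_j)}\,e_{m-y_j}\otimes e_{m-y_j}\Bigr)
=\det\Bigl(I-\frac1{2\pi i}\oint\frac{\psi(m+\xi)}{\psi(m-\xi)}\,e_\xi\otimes e_\xi\,d\xi\Bigr).
\]
Let all $y_j\to0$ and substitute $\xi=m\zeta$. The right-hand side tends to $\det(I-\A_\infty)$, and the probability tends to $G_d(4m^2)$.
\end{proof}

\end{document}
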